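\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem*{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{rk}{Remark}

\newcommand\R{\mathbb R}
\newcommand\C{\mathbb C}
\newcommand\HH{\mathbb H}
\newcommand\g{\mathfrak g}
\newcommand\h{\mathfrak h}
\newcommand\fa{\mathfrak a}
\newcommand\fk{\mathfrak k}
\newcommand\fl{\mathfrak l}
\newcommand\fn{\mathfrak n}
\newcommand\fs{\mathfrak s}
\newcommand\fv{\mathfrak v}
\newcommand\fS{\mathfrak S}
\newcommand\so{\mathfrak{so}}
\newcommand\su{\mathfrak{su}}
\newcommand\fu{\mathfrak u}
\newcommand\fsp{\mathfrak{sp}}
\newcommand\spin{\mathfrak{spin}}
\newcommand\p{\partial}

\begin{document}

\title{Maximally symmetric Ricci-flat metrics of given holonomy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the largest number of independent local Killing fields of a Ricci-flat Riemannian metric with prescribed holonomy. It equals $m^2$ for $SU(m)$, $m^2+2m+3$ for $Sp(m)$ with $m>1$, $10$ for $G_2$ and $13$ for $Spin(7)$. For complete metrics the value for $Sp(m)$ drops to $(m+1)^2$. For every irreducible Ricci-flat holonomy group in dimension $n>4$, exactly one complete simply connected metric up to scale is the most symmetric. These are the metrics of Schwarzschild--Tangherlini, Calabi and Bryant--Salamon.
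\end{abstract}

\maketitle

\section*{Introduction and Main Result}

Let $(M,g)$ be a connected Ricci-flat Riemannian manifold of dimension $n$. Locally it is a product of a Euclidean space and of irreducible factors. By Berger's theorem \cite{Be}, the restricted holonomy group of an irreducible Ricci-flat metric is one of
$$
SO(n),\quad SU(m)\ (n=2m),\quad Sp(m)\ (n=4m),\quad G_2\ (n=7),\quad Spin(7)\ (n=8).
$$
A symmetry of $g$ is a Killing field. Unless $g$ is flat, its symmetries cannot be transitive, even locally \cite{AK,Sp}. How many symmetries does each of these holonomy groups allow, and which metrics have that many?

Without a condition on the holonomy this is the classical gap problem, see \cite{Ko}. It was solved for large classes of parabolic geometries in \cite{KT} and for quaternion-Hermitian structures in \cite{KW}. A Riemannian metric that is not conformally flat has at most $\binom{n-1}2+3$ conformal symmetries for $n\ne4,6$ \cite{DT,KT}. For the holonomy groups $G_2$ and $Spin(7)$ this gives the bounds $18$ and $24$.

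The closest results for special holonomy concern actions of compact groups. Dancer and Swann \cite{DS} classified hyperk\"ahler metrics with a triholomorphic cohomogeneity one action of a compact simple group. Cleyton and Swann \cite{CS} treated $G_2$-structures of cohomogeneity one under such groups. Reidegeld \cite{Re} listed the compact homogeneous spaces that can be principal orbits in the $Spin(7)$ case. Madsen and Swann \cite{MS} studied multi-toric structures with a larger compact symmetry group.

Here nothing is assumed about the symmetry algebra. It may be non-compact, it may have any cohomogeneity, and it need not preserve the parallel forms.

\begin{thm}
Let $(M,g)$ be a connected Ricci-flat Riemannian manifold of dimension $n>4$ with irreducible restricted holonomy group. Let $\g$ be the algebra of germs of Killing fields at a point.

{\rm(a)} We have $\dim\g\le\fS$, with $\fS$ as in the table, and this bound is attained.

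{\rm(b)} If $g$ is complete, then $\dim\g\le\fS_c$. Equality holds if and only if the universal cover of $(M,g)$ is homothetic to the model in the last column.

\begin{center}\small\upshape
\renewcommand\arraystretch{1.3}
\begin{tabular}{l|c|c|l}
Holonomy & $\fS$ & $\fS_c$ & Model\\ \hline
$SO(5)$ & $8$ & $7$ & Schwarzschild--Tangherlini\\
$SO(n)$, $n\ge6$ & $\binom{n-1}2+1$ & $\binom{n-1}2+1$ & Schwarzschild--Tangherlini\\
$SU(m)$, $m\ge3$ & $m^2$ & $m^2$ & Calabi, $\mathcal O(-m)\to\C P^{m-1}$\\
$Sp(m)$, $m\ge2$ & $m^2+2m+3$ & $(m+1)^2$ & Calabi, $T^*\C P^m$\\
$G_2$ & $10$ & $10$ & Bryant--Salamon, $\Lambda^2_-S^4$\\
$Spin(7)$ & $13$ & $13$ & Bryant--Salamon, $\mathbb S_-(S^4)$
\end{tabular}
\end{center}
\end{thm}

Global Killing fields are determined by their germs, so the bounds also hold for the isometry group. The local bounds for $SO(n)$ and $SU(m)$ follow quickly from classical facts. We have not found the other bounds, or part (b), in the literature.

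\section{Proof: local case}\label{S1}

We estimate the isotropy algebra by comparing the annihilator of the curvature with the large subalgebras of a compact Lie algebra. This technique is used in \cite{Ko} for metrics and in \cite{Kr} for Levi-definite CR-structures.

Einstein metrics are analytic \cite{Be}. Hence $\g$ does not depend on the point, and local Killing fields extend to simply connected domains \cite{No}. Also, the holonomy algebra $\h$ at any point is spanned by the values there of the curvature $R$ and of its covariant derivatives \cite{KN}.

Call a point $p$ {\em regular\/} if its local $\g$-orbit has minimal codimension $c$. A locally homogeneous Ricci-flat metric is flat \cite{AK,Sp}, so $c\ge1$. The map $X\mapsto(\nabla X)_p$ embeds the isotropy algebra $\fk$ of $p$ into the normalizer $\fn$ of $\h$ in $\so(T)$, where $T=T_pM$. Near a regular point there are $c$ independent invariant functions, so $\fk$ acts trivially on the normal space to the orbit. Thus for a unit normal vector $\nu$ we get
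\begin{equation}\label{dim}
\dim\g=n-c+\dim\fk,\qquad \fk\subset\fn_\nu,
\end{equation}
where the stabilizer $\fn_\nu$ of $\nu$ is as follows.
$$
\begin{array}{c|ccccc}
\h&\so(n)&\su(m)&\fsp(m)&\g_2&\spin(7)\\ \hline
\fn&\so(n)&\fu(m)&\fsp(m)\oplus\fsp(1)&\g_2&\spin(7)\\
\fn_\nu&\so(n-1)&\fu(m-1)&\fsp(m-1)\oplus\fsp(1)&\su(3)&\g_2
\end{array}
$$

The first lemma serves both exceptional groups.

\begin{lem}\label{Lsu3}
The isotropy algebra at a regular point cannot be $\su(3)$ acting on $T$ as the sum of $\C^3$ and a trivial module.
\end{lem}

\begin{proof}
Suppose it is. As a $\fk$-module $\g=\fk\oplus\fa\oplus\fv$, with $\fa$ trivial and $\fv=\C^3$. Let $G$ be the simply connected group of $\g$, and $K$ the compact subgroup generated by $\fk$. The exponential image $\Sigma$ of a small normal disc is fixed pointwise by $\fk$. So near $p$ the manifold is equivariantly an open subset of $\Sigma\times G/K$. The metric is given by $K$-invariant inner products on $T\Sigma\oplus\fa\oplus\fv$. In each of them $\fv$ is orthogonal to the other summands and carries a multiple of the standard metric.

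The component $\beta:\Lambda^2\fv\to\fv$ of the bracket is $SU(3)$-equivariant, so $\beta(z,w)=b\,\overline{z\times w}$ with $b\in\C$.

Let $b=0$. We have $[\fa,\fa]\subset\fa$, the action of $\fa$ on $\fv$ is by complex scalars, and the bracket $\Lambda^2\fv\to\fk\oplus\fa$ has type $(1,1)$. Therefore multiplication by $e^{i\theta}$ on $\fv$, extended by the identity on $\fk\oplus\fa$, is an automorphism of $\g$. These automorphisms induce isometries fixing $p$. So $\fk\supset\fu(3)$, a contradiction.

Let $b\ne0$. If an element of $\fa$ acts on $\fv$ by $\lambda\in\C$, the Jacobi identity gives $\lambda\beta=2\bar\lambda\beta$. Hence $[\fa,\fv]=0$. The component $\Lambda^2\fv\to\fa$ of the bracket is $\omega\otimes a_0$, where $\omega$ is the K\"ahler form. Since $\omega(\beta(\cdot,\cdot),\cdot)$ is a non-zero 3-form, the Jacobi identity gives $a_0=0$. Thus $\g$ is the direct sum of the ideals $\fa$ and $\g'=\fk\oplus\fv$.

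A proper non-zero ideal of $\g'$ could only be $\fv$. But $\beta$ violates the Jacobi identity on the triple $(e_1,e_2,ie_1)$. So $\g'$ is a simple algebra of dimension 14 containing $\su(3)$, that is, the compact $\g_2$. The leaves of $\fv$ are then round spheres $G_2/SU(3)$, the metric is a warped product with this fibre, and $\fk\supset\so(6)$. This is again a contradiction.
\end{proof}

For holonomy $Sp(m)$ we denote the complex structures by $I_1,I_2,I_3$. Following \cite{Sa}, write $T^\C=E\otimes H$, where $E=\C^{2m}$ and $H=\C^2$ are identified with their duals by the symplectic forms. The curvature is a quartic $W\in S^4E$:
$$
R(e_1\otimes h_1,e_2\otimes h_2)=\omega_H(h_1,h_2)\,W(e_1,e_2,\cdot,\cdot)\in S^2E=\fsp(E).
$$
The second Bianchi identity on the triple $e_0\otimes h$, $e_1\otimes h$, $e_2\otimes h'$ shows that $\nabla W\in S^5E\otimes H$.

Call a subalgebra $\fsp(1)\subset\fsp(m)$ {\em standard\/} if it acts trivially on the orthogonal complement of a quaternionic line.

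\begin{lem}\label{Lsp}
If $\h=\fsp(m)$, then $\fk\cap\fsp(m)$ contains no standard $\fsp(1)$.
\end{lem}

\begin{proof}
Suppose it contains one. This subalgebra acts irreducibly on a plane $E_1\subset E$, and trivially on $H$ and on the complement $E_2$ of $E_1$. Let $T=T_1\oplus T_2$ be the corresponding splitting. We show by induction on $j\ge0$ that $(\nabla^jR)_p$ lies in the tensor algebra of $T_2$. Then $\h$ annihilates $T_1$, which is absurd.

Let $D$ be the difference between $(\nabla^jW)_p\in(E\otimes H)^{\otimes j}\otimes S^4E$ and its projection to $(E_2\otimes H)^{\otimes j}\otimes S^4E_2$. Interchanging two derivatives changes $\nabla^jR$ by contractions of derivatives of $R$ of lower order. By induction these lie in the tensor algebra of $T_2$. So $D$ is symmetric in the $j$ factors $E\otimes H$.

For $j\ge1$ it is also symmetric in the last five factors $E$. Hence $D\in S^{j+4}E\otimes H^{\otimes j}$. The group $SL(E_1)$ has no invariants of positive degree in $S(E_1)$, so the invariant tensor $D$ lies in $S^{j+4}E_2\otimes H^{\otimes j}$. By the definition of $D$ this means $D=0$.
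\end{proof}

\begin{prop}\label{Ploc}
We have $\dim\g\le\fS$. For the groups $SU(m)$, $G_2$, $Spin(7)$ equality implies that $c=1$ and that $\fk$ is $\fu(m-1)$, $\fu(2)$, $\so(4)$ respectively.
\end{prop}

\begin{proof}
We use \eqref{dim}. For $SU(m)$ it gives $\dim\g\le2m-1+(m-1)^2=m^2$ directly.

Consider $SO(n)$. No non-zero Weyl tensor is $\so(n-1)$-invariant, so $\fk\ne\so(n-1)$. A proper subalgebra of $\so(k)$ has dimension at most $\binom{k-1}2$ for $k\ge5$ \cite{MoS}, and at most 4 for $k=4$. This gives the first two rows.

Consider $Sp(m)$. By Lemma \ref{Lsp} and Proposition \ref{Palg} of the Appendix, the subalgebra $\fk_0=\fk\cap\fsp(m)$ of $\fsp(m-1)$ satisfies
\begin{equation}\label{k0}
\dim\fk_0\le(m-1)^2,\quad\text{with equality only for }\fk_0=\fu(m-1).
\end{equation}
Hence $\dim\g\le4m-1+(m-1)^2+3=m^2+2m+3$.

Consider $G_2$. By Lemma \ref{Lsu3}, $\fk$ is a proper subalgebra of $\su(3)$. So $\dim\fk\le4$, with equality only for $\fu(2)$, and $\dim\g\le10$.

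Consider $Spin(7)$. The subalgebras of $\g_2$ of dimension at least 6 are $\so(4)$, $\su(3)$ and $\g_2$. The second is excluded by Lemma \ref{Lsu3}. If $\fk=\g_2$, then locally $g=dt^2+f(t)^2g_0$. The metric $g_0$ has constant curvature, because $G_2$ is transitive on the 2-planes of $\R^7$. This gives the contradiction $\fk\supset\so(7)$. So $\dim\g\le7+6=13$.
\end{proof}

The metrics that attain these bounds are all known.

\begin{lem}\label{Lmod}
Each model in the table is complete and simply connected, has the stated holonomy, and has at least $\fS_c$ independent symmetries. For $SO(5)$ and $Sp(m)$ the value $\fS$ is attained by a cone.
\end{lem}

\begin{proof}
The Schwarzschild--Tangherlini metric on $\R^2\times S^{n-2}$ is
$$
F\,d\theta^2+F^{-1}dr^2+r^2g_{S^{n-2}},\qquad F=1-r^{3-n},\quad r\ge1,\quad\theta\in\R/\tfrac{4\pi}{n-3}\mathbb Z.
$$
It is invariant under $\so(n-1)\oplus\R$. Its curvature operator is diagonal, with non-zero eigenvalues $-F''/2$, $-F'/2r$ and $(1-F)/r^2$. So the holonomy is $SO(n)$.

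Calabi \cite{Ca} constructed complete metrics with holonomy $SU(m)$ on $\mathcal O(-m)$ and with holonomy $Sp(m)$ on $T^*\C P^m$. They are invariant under the holomorphic isometries of the base and under rotation of the fibres. This gives the algebras $\fu(m)$ and $\fu(m+1)$.

Bryant and Salamon \cite{BS} constructed complete metrics with holonomy $G_2$ on $\Lambda^2_-S^4$ and with holonomy $Spin(7)$ on the spinor bundle $\mathbb S_-(S^4)$. Both are $\so(5)$-invariant. The second is also invariant under multiplication of the fibres by unit quaternions.

By Gallot's theorem \cite{Ga}, the cone over a compact simply connected manifold is either flat or irreducible. Hence the Ricci-flat cone over $\C P^2$ has holonomy $SO(5)$, and it is invariant under the 8-dimensional algebra $\su(3)$.

Finally, take the hyperk\"ahler quotient \cite{HKLR} of $\HH^{m+1}\setminus0$ by the diagonal circle at level zero. It is the cone over $V_2(\C^{m+1})/U(1)$, where $V_2$ is the manifold of unitary 2-frames. For $m\ge2$ this base is simply connected with $\pi_2=\mathbb Z$. So the cone is not flat, and its holonomy is $Sp(m)$. The algebra $\su(m+1)\oplus\su(2)$, of dimension $m^2+2m+3$, acts on it faithfully.
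\end{proof}

This proves part (a).

\section{Proof: complete case}\label{S2}

We pass to the universal cover. So let $M$ be complete and simply connected, and let $\dim\g\ge\fS_c$. Now $\g$ is the Lie algebra of the identity component $G$ of the isometry group. We must show that $M$ is homothetic to the model. From here on $\fk$ is the principal isotropy algebra.

We first describe $M$ when $c=1$. The orbit space is then a one-dimensional manifold, possibly with boundary \cite{BB}. The manifold $M$ is not compact, since otherwise its Killing fields would be parallel. It contains no line, by the splitting theorem. So $M/G$ is neither $\R$ nor compact, and it is a half-line.

Thus there is exactly one non-principal orbit $Q$, and its normal exponential map is a diffeomorphism onto $M$. Fix $o\in Q$ with isotropy algebra $\fl$, and write
$$
T_oM=V\oplus U,\qquad U=T_oQ,\quad V=U^\perp,\quad d=\dim V.
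$$
Since $M$ is simply connected and $G$ is connected, $d\ge2$. The algebra $\fl$ is transitive on the unit sphere of $V$, and $\fk$ is the stabilizer in $\fl$ of a unit vector $\nu\in V$. In particular $\dim\fl=\dim\fk+d-1$. We identify the tangent spaces along the geodesic $\gamma(t)=\exp(t\nu)$ with one $\fk$-module $T$ by parallel transport.

The effective transitive actions on $S^{d-1}$, with their isotropy algebras, are the following \cite[7.13]{Be}:
\begin{equation}\label{sph}
\begin{gathered}
(\so(d),\so(d-1));\qquad(\fu(k),\fu(k-1)),\ (\su(k),\su(k-1)),\ d=2k;\\
(\fsp(k)\oplus\mathfrak b,\fsp(k-1)\oplus\mathfrak b),\quad\mathfrak b=0,\ \fu(1),\ \fsp(1),\quad d=4k;\\
(\g_2,\su(3)),\ (\spin(7),\g_2),\ (\spin(9),\spin(7)),\quad d=7,\ 8,\ 16.
\end{gathered}
\end{equation}

\begin{prop}\label{Psing}
We have $c=1$. The algebra $\fl$ is the whole stabilizer of $V$ in $\fn$, and $V$ is as follows.
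$$
\begin{array}{c|l|l}
\h&V&\fl\\ \hline
\so(n)&\text{a 2-plane}&\so(2)\oplus\so(n-2)\\
\su(m)&\text{a complex line}&\fu(1)\oplus\fu(m-1)\\
\g_2&\text{an associative 3-plane}&\so(4)\\
\spin(7)&\text{a Cayley 4-plane}&\fsp(1)\oplus\fsp(1)\oplus\fsp(1)\\
\fsp(m)&I_1\text{-complex, with }U=I_2V&\fu(m)\oplus\R I_1
\end{array}
$$
In the first four rows $\fk$ is irreducible on $U$. In the last row, which holds for a suitable choice of the triple $I_1,I_2,I_3$, the $\fk$-module $U$ has two inequivalent irreducible summands, one of them $\langle I_2\nu,I_3\nu\rangle$.
\end{prop}

\begin{proof}
In each case we determine $\fk$ and then the $\fk$-submodule $V\ni\nu$. The claim about $\fl$ then follows from $\dim\fl=\dim\fk+d-1$. For $SU(m)$, $G_2$ and $Spin(7)$, Proposition \ref{Ploc} already gives $\fk$ and $c=1$.

\smallskip
{\em Holonomy $SO(n)$.} By \eqref{dim}, $\dim\fk\ge\binom{n-2}2+c-1$. Since $\fk\subset\so(n-c)$, we get $c=1$. If $\fk$ were irreducible on $\nu^\perp$, then $V=T$, and the traceless operator $R(\cdot,\nu)\nu$ would vanish along every normal geodesic. Then $\exp_o$ would be an isometry and $g$ would be flat. So $\fk$ is reducible on $\nu^\perp$. By dimension $\fk=\so(n-2)$, and $T=\R\nu\oplus\R\oplus\R^{n-2}$.

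The list \eqref{sph} excludes $d=n$, because $n>4$. If $d=n-1$, then $\g=\so(n-1)\oplus\R$ and
$$
g=dt^2+f(t)^2g_{S^{n-2}}+k(t)^2d\theta^2,\qquad f(0)=0.
$$
The equation $\mathrm{Ric}(\p_\theta,\p_\theta)=0$ reads $(f^{n-2}k')'=0$. So $k$ is constant and $g$ is reducible. Hence $d=2$.

\smallskip
{\em Holonomy $SU(m)$.} Here $T=\R\nu\oplus\R I\nu\oplus\C^{m-1}$, where $I$ is the complex structure. If $d=2m-1$, then $\fl$ fixes $I\nu$ and hence $\nu$, which is impossible. If $d=2m$, then $\fl=\fu(m)$. In holomorphic coordinates linearizing this action there is a K\"ahler potential $F(s)$, $s=|z|^2$. Ricci-flatness means that $(F')^{m-1}(sF')'$ is constant. Smoothness at $s=0$ then forces $F'$ to be constant, so $g$ is flat. Hence $V=\C\nu$.

\smallskip
{\em Holonomy $G_2$.} Here $T=\R\nu\oplus\R^2\oplus\R^4$. The values $d=5,7$ give $\dim\fl=8,10$, too small by \eqref{sph}. So $V=\R\nu\oplus\R^2$, which is associative.

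\smallskip
{\em Holonomy $Spin(7)$.} Here $T=\R\nu\oplus\R^3\oplus\R^4$. If $d=5$, then $\fl=\so(5)$ acts trivially on $U=\R^3$, whereas $\fk$ does not. If $d=8$, then $\dim\fl=13$ and $\fl=\fsp(2)\oplus\fsp(1)$, which does not embed into $\so(7)$. So $V=\R\nu\oplus\R^3$, which is a Cayley plane.

\smallskip
{\em Holonomy $Sp(m)$.} Put $r=m-1$. Write $T=\HH\nu\oplus T'$ and correspondingly $E=E_0\oplus E'$. By \eqref{dim}, $\dim\fk\ge r^2+c$. The second summand of $\fn_\nu=\fsp(r)\oplus\fsp(1)$ acts irreducibly on $E_0$ and on $H$, and trivially on $E'$.

{\em Step 1: the projection $\fk\to\fsp(1)$ is not onto.} Suppose it is. Then $\fk=\fk_0\oplus\fs$ with an ideal $\fs\simeq\fsp(1)$. This ideal acts on $E'$ by a homomorphism $\phi:\fs\to\fsp(r)$.

Assume first that $\phi\ne0$. The subalgebra $\fk_0\oplus\phi(\fs)$ of $\fsp(r)$ has dimension greater than $r^2$. By Proposition \ref{Palg} it contains a standard subalgebra $\mathfrak t$, and $\mathfrak t\not\subset\fk_0$ by Lemma \ref{Lsp}. The projections to $\fk_0$ and to $\phi(\fs)$ define two commuting actions of $\mathfrak t$ on $E'$, and the second is non-trivial. Their sum has only one non-trivial irreducible summand, namely $\C^2$. By the Clebsch--Gordan formula the first action is trivial, so $\mathfrak t=\phi(\fs)$.

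Since $\fk_0$ commutes with $\mathfrak t$, it lies in $\fsp(r-1)$. Proposition \ref{Palg} gives $r^2+1\le\dim\fk\le(r-1)^2+3$. Hence $r=1$, $\fk=\fs$, and $E=\C^2\oplus\C^2$ as an $\fs$-module.

The $\fs$-invariants in $S(E)$ are the polynomials in the determinant $q$. As an element of $\fsp(E)$, the quadric $q$ has two 2-dimensional eigenspaces $E_\pm$, and $q\in E_+\otimes E_-$ has rank 2. So at every principal point $W$ is a multiple of a conjugate of $q^2$. Where $W\neq0$, all its first covariant derivatives therefore lie in
$$
q\cdot\bigl(\C q+[\fsp(E),q]\bigr)=q\cdot\bigl(\C q\oplus S^2E_+\oplus S^2E_-\bigr).
$$
Let $P\in S^5E$ be a component of $\nabla W\in S^5E\otimes H$. All partial derivatives of $P$ lie in the space above. They are divisible by the irreducible polynomial $q$, so $P=q^2\ell$ with $\ell\in E$. Differentiating, we find $\ell\cdot E\subset\C q\oplus S^2E_+\oplus S^2E_-$. For $e\in E_\pm$ the component of $\ell e$ in $E_+\otimes E_-$ has rank at most 1, so it vanishes. Hence $\ell=0$ and $\nabla W=0$. But a locally symmetric Ricci-flat metric is flat, a contradiction.

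Assume now that $\phi=0$. The vectors fixed by $\fs$ form the line $\R\nu$, so $c=1$. The $\fs$-invariant quartic $W$ lies in $S^4E'$, so $R(\nu,\cdot)=0$ at all principal points. Jacobi fields along $\gamma$ are thus affine in $t$. Since $Q$ has no focal points, it is totally geodesic. It follows that the Hessian $B$ of the smooth function $f=\frac12\mathrm{dist}(Q,\cdot)^2$ is the orthogonal projection onto the parallel translate of $V$.

The tensor $\nabla B$ is totally symmetric, because $R(\cdot,\cdot)\nabla f=0$. Differentiating $B^2=B$ shows that it vanishes when two arguments lie in the same eigenspace of $B$. There are at most two eigenspaces, so $\nabla B=0$. By irreducibility $V=T$, and $\exp_o$ is an isometry. This contradiction completes Step 1.

{\em Step 2: $V\not\subset\HH\nu$.} By Step 1, $\dim\fk\le\dim\fk_0+1$. Now \eqref{k0} gives $c=1$, $\fk_0=\fu(r)$ and $\fk=\fu(r)\oplus\R\rho$. Since $\fu(r)$ is its own normalizer in $\fsp(r)$, we can take $\rho$ in the second summand of $\fn_\nu$. We choose $I_1$ so that $\rho=I_1$ on $T'$.

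Let $J$ be the complex structure on $T'$ that spans the centre of $\fu(r)$. Then
$$
T=\R\nu\oplus\R I_1\nu\oplus\Pi\oplus T_+\oplus T_-,\qquad \Pi=\langle I_2\nu,I_3\nu\rangle,\quad T_\pm=\ker(J\mp I_1)\subset T'.
$$
The $\fk$-modules $\Pi,T_+,T_-$ are irreducible, and $I_2T_+=T_-$. The centre $\langle J,\rho\rangle$ of $\fk$ acts on these three modules with pairwise non-proportional weights.

Suppose $V\subset\HH\nu$, that is, $T'\subset U$. Then the Killing fields in the isotypic components of $\g$ of types $T_\pm$ are mapped isomorphically onto $T'$ by evaluation at $\gamma(t)$, for every $t\in\R$. They satisfy $\nabla_{\dot\gamma}X=A(t)X$, where for $t\neq0$ the symmetric operator $A(t)$ is the shape operator of the orbit restricted to $T'$. So $A$ solves the Riccati equation $A'+A^2+R(\cdot,\nu)\nu=0$ on $T'$ for all $t\in\R$.

The K\"ahler identity
$$
R(X,\nu,\nu,X)+R(I_1X,\nu,\nu,I_1X)=R(X,I_1X,I_1\nu,\nu)
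$$
has a right-hand side that changes sign under $X\mapsto I_2X$. Hence $R(\cdot,\nu)\nu$ is traceless on $T'$. So $a=\operatorname{tr}A$ satisfies $a'=-|A|^2\le-a^2/4r$ on the whole line, which forces $a=0$ and $A=0$.

Thus the unit normal field $\nu$ has $\nabla_X\nu=0$ for $X\in T'$. For $X\in\HH\nu$ the vector $\nabla_X\nu$ is fixed by $\fu(r)$, so it lies in $\HH\nu$. Therefore the distribution $\HH\nu$ is parallel, contrary to irreducibility.

{\em Step 3.} After changing the sign of $J$ if necessary, $V\supset T_+$. The isotropy algebras in \eqref{sph} have centre of dimension at most 1. So $V$ contains neither $\Pi$ nor $T_-$, and the kernel of the action of $\fl$ on $V$ is spanned by $z=\rho-J$. Hence $z$ is central in $\fl$. The $\fsp(1)$-component of $z$ in $\fn$ is $I_1$, so $\fl$ commutes with $I_1$.

Also, $\fl$ preserves $\ker z=\R\nu\oplus\R I_1\nu\oplus T_+$. If $V$ were $\R\nu\oplus T_+$, then $\fl$ would fix $I_1\nu$ and hence $\nu$. So $V=\ker z$ and $U=\Pi\oplus T_-=I_2V$.
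\end{proof}

We draw two consequences. First, $Q$ is totally geodesic. In the first four rows its shape operators are scalar, so they define an $\fl$-invariant linear form on $V$, which must vanish. In the last row the isotropy group contains an element acting as $-1$ on $V$ and as $1$ on $U$.

Second, for every $X\in\g$ the endomorphism $(\nabla X)_o\in\fn$ preserves $U$, so it belongs to $\fl$. Hence each $x\in U$ is the value at $o$ of a Killing field whose covariant derivative vanishes there. Such a field preserves $\nabla^{j-1}R$, and therefore
\begin{equation}\label{tr}
(\nabla_x\nabla^{j-1}R)_o=0\qquad(x\in U,\ j\ge1).
\end{equation}

The next lemma shows that these conditions leave almost no freedom in the jet of the metric. It is a uniqueness statement for the singular initial value problem studied by Eschenburg and Wang \cite{EW}. Below $x,y\in U$ and $u,w,w'\in V$.

\begin{lem}\label{Ljet}
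Let $v\mapsto D_v$ be an $\fl$-equivariant homogeneous polynomial map of degree $j$ from $T$ to the Ricci-flat algebraic curvature tensors with values in $\h$. Assume that it is constant along $U$ and satisfies the second Bianchi identity. If $j=0$, assume also that $\h\ne\fsp(m)$ and that $D(x,y)=0$ for all $x,y\in U$. Then $D=0$.
\end{lem}

\begin{proof}
The second Bianchi identity gives $\p_uD(x,y)=0$. So $D(x,y)=0$ for $j\geq1$ as well. In every row of Proposition \ref{Psing}, the kernel of the action of $\fl$ on $V$ fixes no non-zero vector of $U$. Hence $D(x,u,w,w')=0$.

By the first Bianchi identity $D(x,u,w,y)$ is symmetric in $u,w$. By the second, its derivative $\p_{w'}D(x,u,w,y)$ is symmetric in $u,w,w'$. Therefore
$$
D(x,u,w,y)=\p_u\p_w\Phi(x,y)
$$
for an equivariant homogeneous polynomial $\Phi:V\to S^2U^*$ of degree $j+2$. Ricci-flatness gives $\Delta\Phi=0$.

The value $\Phi_\nu$ at a unit vector is invariant under the stabilizer of $\nu$. In the first four rows it follows that $\Phi$ is constant on the unit sphere. In the last row
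$$
\Phi_\nu(x,x)=a|x|^2+b\bigl(\langle x,I_2\nu\rangle^2+\langle x,I_3\nu\rangle^2\bigr)
$$
with constants $a,b$, and $j+2\ge3$. A homogeneous harmonic polynomial is orthogonal on the sphere to all polynomials of lower degree. So $\Phi=0$ in all cases.

Thus $D_v$ is a Ricci-flat curvature tensor on $V$. It vanishes if $d\le3$. For $Spin(7)$ it is an $\so(3)$-invariant Weyl tensor on $\R^4$, hence zero. For $Sp(m)$ we have $D(u,w)=D(I_2u,I_2w)=0$.
\end{proof}

\begin{prop}
The manifold $M$ is homothetic to the model.
\end{prop}

\begin{proof}
By Lemma \ref{Lmod}, everything above applies to the model. Its singular orbit is the zero section, which is a sphere or a complex projective space of positive curvature. In each row of Proposition \ref{Psing} the subspaces $V$ form a single orbit of the normalizer of the holonomy group. So we can identify $T_oM$ with a tangent space of the model at its zero section, matching the metric, $\h$, $V$ and $\fl$. Let $R^0$ be the curvature of the model at that point.

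We claim that $R_o=bR^0$ for some $b\in\R$. For $Sp(m)$ this holds because the $\fu(m)$-invariant quartics form a line.

In the other cases $Q$ has constant sectional curvature, or constant holomorphic sectional curvature. Choose $b$ so that $D=R_o-bR^0$ vanishes on $U^4$. Both singular orbits are totally geodesic, so $D(x,y)\in\h$ annihilates $U$. For $\su(m)$ and $\g_2$ this gives $D(x,y)=0$. For $\so(n)$ and $\spin(7)$, $D(x,y)$ lies in the ideal of $\fl$ that acts trivially on $U$. The complementary ideal commutes with this ideal and acts on $U$ as $\so(U)$, with no invariants in $\Lambda^2U^*$. So again $D(x,y)=0$. Lemma \ref{Ljet} with $j=0$ proves the claim.

Suppose $b<0$. The submanifold $Q$ is complete and negatively curved. It is simply connected, being a deformation retract of $M$. So its balls have exponential volume growth. The normal tube of radius 1 over a ball of radius $s$ in $Q$ has volume proportional to that of the ball, and it lies in a ball of radius $s+1$ in $M$. This contradicts Bishop's inequality.

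If $b>0$, we rescale to $b=1$ and compare $M$ with the model. If $b=0$, we compare it with Euclidean space. Suppose that the derivatives $\nabla^iR$ of the two metrics agree at $o$ for $i<j$, where $j\ge1$. By the Ricci identity the difference of the $j$-th derivatives is symmetric in the $j$ differentiation slots. It is therefore a polynomial map of degree $j$, and by \eqref{tr} it satisfies the assumptions of Lemma \ref{Ljet}. So it vanishes.

By induction all derivatives of the curvature agree at $o$. The two manifolds are analytic, complete and simply connected, so they are isometric \cite{KN}. Since $M$ is not flat, $b>0$.
\end{proof}

It remains to note that the models have exactly $\fS_c$ symmetries. Indeed $\dim\g=\dim U+\dim\fl$, and this equals $\fS_c$ in each row of Proposition \ref{Psing}. This proves part (b).

\section{Concluding remarks}\label{S3}

In dimension 4 the argument for $SO(n)$ in Proposition \ref{Ploc} gives the classical bound $\fS=4$, for both holonomy groups $SO(4)$ and $SU(2)$. Uniqueness fails there: the Eguchi--Hanson and Taub--NUT metrics are both complete, with holonomy $SU(2)$ and four symmetries.

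The theorem also covers reducible holonomy. The algebra of local Killing fields of a Riemannian product is the sum of those of its de Rham factors. Consider a Ricci-flat metric with a Euclidean factor of dimension $k$ and irreducible factors of holonomy $H_1,\dots,H_s$. It satisfies the sharp bound
$$
\dim\g\le\binom{k+1}2+\fS(H_1)+\dots+\fS(H_s).
$$
For example, a non-flat metric in dimension 7 with holonomy contained in $G_2$ has at most 10 symmetries, since the groups $G_2$, $SU(3)$ and $SU(2)$ give $10$, $1+9$ and $6+4$.

We have not classified the incomplete metrics that attain $\fS$. They are not unique: the asymptotic cones of the two Bryant--Salamon models have the same symmetries and the same holonomy as the models.

\appendix
\section{Large subalgebras of $\fsp(r)$}\label{A}

The following estimate was used for hyperk\"ahler metrics. The alternative for a highest weight vector in its proof is familiar from the theory of symplectic representations, cf.\ \cite{Kn}.

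\begin{prop}\label{Palg}
If a subalgebra $\fk\subset\fsp(r)$ contains no standard $\fsp(1)$, then $\dim\fk\le r^2$. Equality holds only if $\fk$ is conjugate to $\fu(r)$.
\end{prop}

\begin{proof}
We use induction on $r$, the case $r=0$ being trivial.

Suppose that $\fk$ preserves a splitting $\HH^r=\HH^a\oplus\HH^b$ with $1\le a\le b$. The kernel of its action on $\HH^a$ is a subalgebra of $\fsp(b)$ without a standard $\fsp(1)$. So
$$
\dim\fk\le(2a^2+a)+b^2\le(a+b)^2.
$$
Equality would require $a=b=1$ and $\dim\fk=4$. But a 4-dimensional subalgebra of $\fsp(1)\oplus\fsp(1)$ contains one of the summands. Hence the inequality is strict.

Suppose now that $\fk$ is irreducible on $\HH^r$. Its commutant in $\mathrm{End}_\HH(\HH^r)$ is a real division algebra closed under taking adjoints. If it is larger than $\R$, it contains an orthogonal complex structure, and $\fk\subset\fu(r)$.

Otherwise $E=\C^{2r}$ is an irreducible $\fk$-module, and $\fk$ is semisimple. Let $\omega$ be the symplectic form and $j$ the quaternionic structure of $E$. Let $v$ be a highest weight vector, of weight $\lambda$.

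Assume that $\omega(Av,v)\ne0$ for some $A\in\fk^\C$. Then $-2\lambda$ is a root of $\fk^\C$, and so is $2\lambda$. The weight space of weight $2\lambda$ in $\fsp(E)=S^2E$ is $\C v^2$. So $\fk^\C$ contains $v^2$ and its conjugate $(jv)^2$. These generate the complexification of a standard $\fsp(1)$, contrary to the assumption.

Hence $\omega(Av,v)=0$ for all $A\in\fk^\C$, and
$$
2\,\omega(Av,Bv)=\omega([A,B]v,v)=0.
$$
So the subspace $\fk^\C v$ is isotropic. The closed orbit $X\subset\mathbb P(E)$ of $[v]$ therefore has complex dimension $s\le r-1$. Since $X$ is connected and spans $\mathbb P(E)$, the algebra $\fk$ acts on it faithfully, by holomorphic Killing fields. Its isotropy embeds into $\fu(s)$, and we conclude that $\dim\fk\le2s+s^2\le r^2-1$.
\end{proof}

\end{document}
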